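\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Failure of the mean-field limit for self-propelled particles
with integrable singular forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that a swarm with independent, smooth initial data and an
  integrable interaction force need not follow its kinetic equation.
  For self-propelled particles with Rayleigh friction on the
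  $d$-dimensional torus we construct a non-reciprocal force which is
  smooth away from the origin and is bounded, with all its
  derivatives, like $\abs{x}^{-s}$. The exponent can be any $s>5/2$ if
  $d=3$, any $s>3$ if $d=4$, and any $s>(d+1)/2$ if $d\geq5$. In the
  last case the force can be less singular than Coulomb's. Along a
  sequence of particle numbers, for every Lipschitz and compactly
  supported initial density, and with probability tending to one,
  every particle acquires a large speed in a vanishing time. The
  whole effect is produced by the first two particles that meet.
\end{abstract}

\section{Introduction}

A kinetic model replaces a large group of individuals by one density
in phase space. In the swarming model of D'Orsogna et al.\
\cite{DCBC}, whose kinetic version was introduced in \cite{CDP},
individuals are subject to self-propulsion, Rayleigh friction and a
pair force. Ca\~nizo, Carrillo and Rosado \cite{CCR}, building on
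\cite{BH,Dob}, proved that particle systems of this kind converge to
their kinetic equations when the force is locally Lipschitz. Their
theory does not require action and reaction to be equal. This matters
in applications, since animals may respond differently to neighbors
ahead and behind \cite{LLE}. They point to the Lipschitz assumption as
the main limitation of the method.

Much work has gone into removing this assumption, mostly for systems
without friction. Suppose that the force behaves like $\abs{x}^{-s}$
in dimension $d$, so that $s=d-1$ is the Coulomb case. The mean-field
limit for independent data was obtained for $s<1$ and $d\geq3$ by
Hauray and Jabin \cite{HJ}, for bounded forces by Jabin and Wang
\cite{JW}, and for $s<d/2$ by Bresch, Duerinckx and Jabin \cite{BDJ}.
Duerinckx and Jabin \cite{DJ} went slightly beyond $d/2$, and expect
their limiting hierarchy to be well posed up to the integrability that
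corresponds to $s=(d+1)/2$. These results need neither a potential nor
reciprocity. Using the precise form of the force, He and Lin
\cite{HL1,HL2} treated the Coulomb and Newton forces in dimension
three for short times. Stronger singularities are allowed for
monokinetic data \cite{Ser}.

A formal count suggests that the limit should hold for all $s<d$. Each
of the $N$ particles has weight $1/N$, so a deflection of order one
requires an impact parameter $b\sim N^{-1/(s-1)}$. The proportion of
particles that suffer such a deflection in unit time is $Nb^{d-1}$,
which tends to zero precisely when $s<d$. The total number
$N^2b^{d-1}$ of these events is large when $s>(d+1)/2$, but they
involve a negligible part of the mass. Bad initial configurations are
known to exist, but they are specially prepared; see for instance the
discussion in \cite{BP}.

In this paper we prove that this prediction is false for
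self-propelled particles. For a friction of order $\abs{v}^{p+1}$,
with $p\geq2$, the limit fails for some force satisfying all the usual
bounds as soon as
\begin{equation}
  \label{eq:threshold}
  s>s_*:=
  \begin{cases}
    \frac{d+1}{2}+\frac1p & \text{if } 2\leq d\leq4,\\[2pt]
    \frac{d+1}{2} & \text{if } d\geq5.
  \end{cases}
\end{equation}
Rayleigh friction is $p=2$. We have $s_*<d$ whenever $d\geq3$, and
also for $d=2$ if $p>2$. For $d\geq5$ the failure thus begins at the
exponent where strong deflections first appear, well below the Coulomb
singularity. One force works for all initial densities. We know of no
earlier counterexample for independent data and a fixed integrable
force with such bounds.

The mechanism resembles a Maxwell demon. The first two particles that
come close capture each other. Friction brings their relative position
to rest, and the lack of reciprocity propels the pair. When the pair
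passes another particle, the tidal force stretches it very slightly,
and we design the force so that this stretching switches off most of
the propulsion. The pair then runs through the whole torus and spends
a proportion of order $1/N$ of its time next to each particle, where
the force is large. That a non-reciprocal pair propels itself is well
known in physics \cite{Ivlev}, and so is the accumulation of active
particles where they move slowly \cite{Sch}. We superpose copies of
this construction at lacunary scales, as in a gliding hump argument.

The result has some limits. The force is built for the purpose and is
not reciprocal, and we use both the superlinear friction and the
periodicity of the domain. Hence we do not decide the mean-field
problem for Riesz potentials or for Hamiltonian systems. The failure
is shown along a subsequence of $N$, and we do not prove convergence
for $s<s_*$. What we show is that, above $s_*$, no mean-field theorem
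for these models can rest on the size and smoothness of the force
alone.

Section \ref{sec:prelim} presents the models and two elementary facts.
Section \ref{sec:main} contains the main theorem and its proof, and
Section \ref{sec:consequences} gives the consequences for the
mean-field limit.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The particle system and its kinetic equation}

Positions belong to $\T^d=\R^d/\mathbb{Z}^d$, $d\geq2$, and $\abs{x}$
is the distance to the origin. We fix $p\geq2$, $\alpha\geq0$,
$\beta>0$ and a potential $U\in C^\infty(\T^d)$, and write
$R(v)=(\alpha-\beta\abs{v}^p)v$. The particle system is
\begin{equation}
  \label{eq:particles}
  x_i'=v_i,\qquad
  v_i'=R(v_i)+\frac1N\sum_{j\neq i}(K-\nabla U)(x_i-x_j),
  \qquad i=1,\dots,N.
\end{equation}
Its initial data are always independent, with a common density $f_0$.
The associated kinetic equation is
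\begin{equation}
  \label{eq:kinetic}
  \partial_tf+v\cdot\nabla_xf
  +\dv_v\big((R+(K-\nabla U)*\rho)f\big)=0,
  \qquad \rho=\int f\,dv.
\end{equation}

\begin{hyp}[Singularity of order $s$]
  \label{hyp:K}
  The force $K:\T^d\setminus\{0\}\to\R^d$ is smooth, and for each
  $k\geq0$ there is $C_k$ such that
  $\abs{\nabla^kK(x)}\leq C_k\abs{x}^{-s-k}$.
\end{hyp}

We denote by $\cF_n$ the set of probability densities $f_0$ supported
in $\{\abs{v}\leq n\}$ whose supremum and Lipschitz constant are at
most $n$. The union $\cF$ of these sets consists of all Lipschitz,
compactly supported probability densities. For $s<d$ the kinetic
equation is well posed in this class.

\begin{lem}[Solutions of the kinetic equation]
  \label{lem:kinetic}
  Assume Hypothesis \ref{hyp:K} with $s<d$, and take $f_0\in\cF$. For
  some $T>0$, equation \eqref{eq:kinetic} has a unique solution on
  $[0,T]$ which is Lipschitz and compactly supported, uniformly in
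  time.
\end{lem}

\begin{proof}
  Take a field $E$ bounded by $L$ in $W^{1,\infty}_x$, and let $f^E$
  be the push-forward of $f_0$ by the flow of $(v,R+E)$. Since
  $R\in C^2$, for $T$ small in terms of $L$ the support and the
  Lipschitz norm of $f^E_t$ have bounds independent of $L$. Also,
  $\|f^E_t-f^{\tilde E}_t\|_\infty\leq C\int_0^t\|E-\tilde E\|_\infty$.
  As $K-\nabla U$ is integrable, the map
  $E\mapsto(K-\nabla U)*\rho^E$ preserves this class of fields for a
  suitable $L$, and is a contraction in the uniform norm for small
  $T$.
\end{proof}

A change of the unit of time multiplies $\alpha$, $K$ and $U$ by
constants and makes $\beta=1$. We use this normalization in all the
proofs below.

\subsection{Forces with values in a cone}

Let $e_1,\dots,e_d$ be the canonical basis. Let $\cC$ be the closed
convex cone of vectors that form an angle at most $\pi/8$ with $e_1$.
A force with values in $\cC$ cannot undo an acceleration along $e_1$,
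however singular it is.

\begin{lem}[Persistence of large speeds]
  \label{lem:cone}
  There is $T_*>0$, depending only on $U$ and $p$, with the following
  property. Suppose that $K$ takes values in $\cC$, and that a
  solution of \eqref{eq:particles} on $[0,T_*]$ has $v_i(t_0)\in\cC$
  and $\abs{v_i(t_0)}\geq L$. Then
  \[
    \abs{v_i(t)}\geq(3pt)^{-1/p}
    \quad\text{for }\max\{t_0,L^{-p}\}\leq t\leq T_*.
  \]
\end{lem}

\begin{proof}
  Set $b_0=1+\norm{\nabla U}_\infty$ and choose $T_*\leq1/2$ with
  $(3pT_*)^{-1/p}>b_0$. We may assume $L^{-p}\leq T_*$. Let $\phi$ be
  the angle between $v_i$ and $e_1$. As long as $\abs{v_i}\geq b_0$
  and $\phi\leq3\pi/8$, forces in $\cC$ do not decrease $\abs{v_i}$,
  so $(\abs{v_i}^{-p})'\leq2p$. They also do not increase $\phi$ when
  $\phi\geq\pi/8$, so then $(\cos\phi)'\geq-1$. This gives
  $\abs{v_i}^{-p}\leq L^{-p}+2pt$ and
  $\cos\phi\geq\cos(\pi/8)-1/2>\cos(3\pi/8)$. Both assumptions
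  therefore persist up to $T_*$, and the bound follows.
\end{proof}

\section{A force for which the mean-field limit fails}
\label{sec:main}

\subsection{Main result}

\begin{thm}[Acceleration of the whole swarm]
  \label{thm:main}
  Take $s>s_*$, with $s_*$ given by \eqref{eq:threshold}. There are a
  force $K$ satisfying Hypothesis \ref{hyp:K}, integers
  $N_n\to\infty$, times $\tau_n\to0$ and $T_*>0$ such that the
  following holds for every $f_0\in\cF$.
  \begin{enumerate}
  \item For each $N$, system \eqref{eq:particles} almost surely has a
    unique global solution, in which no two positions ever coincide.
  \item For $N=N_n$, with probability tending to one as $n\to\infty$,
    \begin{equation}
      \label{eq:main}
      \min_{1\leq i\leq N}\abs{v_i(t)}\geq(3p\beta t)^{-1/p}
      \quad\text{for all }t\in[\tau_n,T_*].
    \end{equation}
  \end{enumerate}
\end{thm}

The force will be a sum of smooth terms, each responsible for one
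value of $N$. They are given by the next result.

\begin{prp}[One scale]
  \label{prp:step}
  Take $s>s_*$, $n\geq1$, $\varrho>0$ and
  $K^\flat\in C^\infty(\T^d;\R^d)$. For all large $N$ there is a
  smooth $K^\sharp$, with values in $\cC$ and support in
  $\{\abs{x}\leq\varrho\}$, such that
  \begin{equation}
    \label{eq:size}
    \abs{\nabla^kK^\sharp(x)}\leq2^{-n}\abs{x}^{-s-k}
    \quad\text{for }0\leq k\leq n,
  \end{equation}
  and with the following property. Consider \eqref{eq:particles} with
  $K^\flat+K^\sharp$ in place of $K-\nabla U$, and any $f_0\in\cF_n$.
  With probability at least $1-1/n$ there is a time $t\leq1/n$ at
  which $v_i\in\cC$ and $\abs{v_i}\geq n$ for all $i$.
\end{prp}

We prove the proposition in Sections
\ref{sec:construction}--\ref{sec:sweep}. There, constants $C,c>0$ may
depend on $d,p,s,\alpha,n$ and $K^\flat$, but not on $N$ or on
$f_0\in\cF_n$. The symbol $o(1)$ refers to $N\to\infty$, with the same
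uniformity.

\subsection{Construction of the force}
\label{sec:construction}

Choose $q>0$ and $\eta\in(0,1/4)$ such that $q(p-2)<1$ and
\begin{equation}
  \label{eq:q}
  s-\tfrac{d+1}2+q\min\{s-3,0\}>\eta,\qquad
  s-\tfrac{d+1}2-\tfrac1p+q\big(s-2-\tfrac2p\big)>\eta.
\end{equation}
If $d\leq4$, any small $q$ will do. If $d\geq5$, then $s>3$ and
$s-2-2/p>(p-2)/p$, so we take $q$ close to $1/(p-2)$, or large if
$p=2$. Since $s_*\geq1+1/(p-1)$, we can also fix $\theta$ with
\[
  \frac1{p-1}<\theta<s-1.
\]

We will set $K^\sharp=N(G_1+G_2+G_3)$, so that $G=G_1+G_2+G_3$ is the
acceleration which one particle gives to another. The three terms act
at scales $r\gg r_1\gg h\gg r_2$. They involve a unit vector $e$ close
to $e_1$, defined in \eqref{eq:e}. Let $\psi$ be smooth and
nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$.

\paragraph{The trap.}
Define $r$ by $N=r^{-(d-1)/2-\eta}$, and set
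\[
  \lambda=(\log N)^2,\quad J=\lambda r,\quad r_1=r^{1+q},\quad
  \vartheta=r_1^2/J,\quad A=a_0\vartheta^{-1-1/p},\quad
  V_0=A^{1/(p+1)}.
\]
The constant $a_0$ is fixed in Lemma \ref{lem:limit}. We have
$\vartheta\leq r$, and
\begin{equation}
  \label{eq:eps}
  \epsilon:=J^{p-1}r_1^{2-p}=\lambda^{p-1}r^{1-q(p-2)}
\end{equation}
is bounded by a negative power of $N$. Take smooth nonincreasing
functions $b,\chi$ on $[0,\infty)$. We ask that $b=2$ and $\chi=1$ on
$[0,1/2]$, that $\chi>0$ on $[0,1)$, and that $b(t)=t^{-4}$ and
$\chi(t)=0$ for $t\geq1$. With $\hat y=y/r_1$, put
\[
  G_1(y)=\frac{J^2}{r_1^3}\,
  \psi\Big(1+\lambda^3\frac{\abs y-r}{r}\Big)\,b(\abs{\hat y})
  \Big(-\frac{\hat y}2+10\sqrt{1+\abs{\hat y}^2}\,e\Big)
  +A\chi(\abs{\hat y})\,e.
\]
The odd part attracts the two members of a pair to each other, and the
even part pushes both along $e$. Note that
$J^2/r_1^3=A\epsilon^{1/p}/a_0=o(A)$. Let $P_1$ be a fixed power of
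$N$ which bounds $N\norm{G_1}_{C^1}$, $\|K^\flat\|_{C^1}$, $V_0$ and
$N^{2p+2}$.

\paragraph{The signal.}
Take an even, smooth function $z\geq0$ supported in the balls of
radius $1/2$ about $\pm e_2$, such that $z\geq1$ and
$\partial_1z\geq2$ on some ball $B(y_0,c_0)$. For an integer $Q$ let
\begin{equation}
  \label{eq:e}
  e=\frac{(1,Q^{-1},\dots,Q^{1-d})}{\abs{(1,Q^{-1},\dots,Q^{1-d})}},
  \quad h=\frac{4\sqrt d}{c_0Q},\quad
  V_s=h^{-\theta},\quad V_f=Q^dV_s.
\end{equation}
These will be the slow and the fast speed of the pair. We take for $Q$
a power of $N$ so large that
\begin{equation}
  \label{eq:Q}
  P_1^3\leq\min\{V_s,\ hV_s^{p-1},\ r_1/h,\ h^{\theta+1-s}\}.
\end{equation}
Then we define
\[
  G_2(y)=Fz(y/h)\,e,\qquad F=NV_s/h,\qquad\sigma=F/h.
\]

\paragraph{The switch.}
Let $m_0=1+\norm{\nabla z}_\infty$ and
\[
  \Pi(\zeta)=V_s^{p+1}\psi(\abs\zeta-m_0)
  +(V_f^{p+1}-V_s^{p+1})\,\psi(4\abs\zeta-1).
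\]
Thus $\Pi\geq V_s^{p+1}$ for $\abs\zeta\leq m_0$. It equals
$V_f^{p+1}$ for $\abs\zeta\leq1/4$ and $V_s^{p+1}$ for
$1/2\leq\abs\zeta\leq m_0$.

Two parameters remain, $\Lambda$ and $r_2$. We write $P$ for powers of
$N$ that do not depend on them; finitely many such powers will occur.
We take for $\Lambda$ a power of $N$ with $\Lambda\geq P^{10}$ for
each of them, and set $r_2=\Lambda^{-2n-3}$. With $Z=y/r_2-e$, define
\begin{gather*}
  g(y)=-\tfrac12\Lambda r_2Z\,\psi\big(\Lambda^2(\abs Z-\tfrac12)\big),
  \qquad \pi(y)=\Pi(\Lambda Z/\sigma),\\
  G_3(y)=g(y)-g(-y)+\big(\pi(y)+\pi(-y)\big)e.
\end{gather*}
This is a stiff spring with rest position $y=\pm r_2e$, together with
a propulsion which depends sharply on its elongation.

\begin{lem}[Size of the force]
  \label{lem:size}
  For large $N$, the function $K^\sharp=NG$ is smooth, is supported in
  $\{\abs x\leq r\}$, takes values in $\cC$ and satisfies
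  \eqref{eq:size}.
\end{lem}

\begin{proof}
  The vector $G_1$ forms an angle at most $\arcsin(1/20)$ with $e$.
  The only other term not parallel to $e$ is $g(y)-g(-y)$. It has
  length at most $1$ and is supported where $G_1\cdot e\geq A$. Hence
  $G\in\cC$.

  For $k\leq n$ we bound $N\abs x^{s+k}\abs{\nabla^kG_i(x)}$. For
  $G_1$ the bound is $CN\lambda^{3n+2}r^2\abs x^{s-3}$ when
  $r_1\leq\abs x\leq r$, and $CNAr_1^s$ when $\abs x\leq r_1$. These
  tend to zero by the first and the second inequality in \eqref{eq:q},
  respectively. For $G_2$ the bound is $CN^2h^{s-1-\theta}$, and for
  $G_3$ it is $P\Lambda^{2n}r_2^s$. Both tend to zero.
\end{proof}

All accelerations are bounded by $P$. Because of the friction, so are
all speeds.

\subsection{The first encounter}

The next lemma is the only probabilistic step. Let $t_1$ be the first
time at which two particles are at distance at most $r$. We label them
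$1$ and $2$ and write
\[
  X=\tfrac12(x_1+x_2),\quad V=\tfrac12(v_1+v_2),\quad
  y=x_1-x_2,\quad w=v_1-v_2,
\]
where the midpoint is taken along the short segment joining them.

\begin{lem}[First encounter]
  \label{lem:encounter}
  There is a constant $\delta>0$ such that, for large $N$ and with
  probability at least $1-1/n$, we have $0<t_1\leq Cr^{2\eta}$ and the
  following holds at time $t_1$.
  \begin{enumerate}
  \item[(a)] $\abs w\geq\delta$, $y\cdot w\leq-\delta r\abs w$ and
    $\abs{y\cdot e_1}\geq\delta r$.
  \item[(b)] Any other two particles are at distance at least
    $r\lambda^2$. Every other particle is at distance at least
    $r^{1-1/p}\lambda^2$ from $x_1$ and $x_2$.
  \item[(c)] All speeds are at most $n+1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Until $t_1$ the only interaction is $K^\flat$. So we study the
  system with this smooth force on $[0,t_0]$, where
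  \[
    t_0=\frac{\Theta}{N^2r^{d-1}}=\Theta r^{2\eta}
  \]
  and $\Theta$ is a constant to be chosen. On this interval
  $v_i(t)=v_i(0)+o(1)$, which gives (c). Gronwall's Lemma in the
  maximum norm gives
  $\partial x_i(t)/\partial x_j(0)=\delta_{ij}\Id+o(1)$.

  Take two different pairs $\{i,j\}$, $\{k,l\}$, with
  $l\notin\{i,j\}$, and times $t,t'\leq t_0$. Freeze all initial data
  except $x_j(0)$ and $x_l(0)$. The map
  \[
    (x_j(0),x_l(0))\mapsto(x_j(t)-x_i(t),\ x_l(t')-x_k(t'))
  \]
  is $C^1$-close to a linear automorphism of $\T^{2d}$, followed by a
  translation. It is thus a diffeomorphism with Jacobian $1+o(1)$, and
  \begin{equation}
    \label{eq:volume}
    \text{the preimage of }B\times B'\text{ has measure }
    (1+o(1))\abs B\abs{B'}.
  \end{equation}
  The sets $B,B'$ may depend on the initial velocities. The analogous
  statement holds for one pair. Since $f_0$ is bounded and compactly
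  supported, the corresponding probabilities are at most
  $C\sup\abs B\abs{B'}$ and $C\sup\abs B$. In particular $t_1=0$ has
  probability at most $CN^2r^d=Cr^{1-2\eta}=o(1)$.

  \emph{An encounter takes place.} As $\int(\int f_0\,dv)^2dx\geq1$,
  there is $\delta_0>0$, depending only on $n$ and $d$, with
  \[
    \kappa:=\int_{\abs{v-v_*}\geq\delta_0}
    f_0(x,v)f_0(x,v_*)\,dx\,dv\,dv_*\geq\tfrac12.
  \]
  Let $\mathcal N$ count the triples $(i,j,t)$ such that $i<j$,
  $t\leq t_0$ is a positive multiple of $8r/\delta_0$,
  $\abs{v_i(0)-v_j(0)}\geq\delta_0$ and $\abs{x_i(t)-x_j(t)}\leq r$.
  The last condition forces $x_j(0)=x_i(0)+o(1)$. By \eqref{eq:volume}
  and the Lipschitz bound on $f_0$, a given triple is counted with
  probability $(\kappa+o(1))\abs{B_r}$, where $\abs{B_r}$ is the
  volume of a ball of radius $r$. Two triples with disjoint pairs are
  both counted with probability $(\kappa^2+o(1))\abs{B_r}^2$. If the
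  pairs share one particle the probability is at most $Cr^{2d}$, and
  such couples form a proportion $O(1/N)$ of all couples. One pair
  cannot be counted twice, because its relative velocity is almost
  constant. Therefore $c\Theta\leq\mathbb E\mathcal N\leq C\Theta$ and
  $\operatorname{Var}\mathcal N\leq\mathbb E\mathcal N+o(1)$. By
  Chebyshev's inequality we can fix $\Theta$ so that $t_1>t_0$ has
  probability at most $1/(4n)$.

  \emph{Proof of (a).} Suppose that $t_1\leq t_0$ and (a) fails, and
  let $w_0=w(0)$. Since $y\cdot w\leq0$ at $t_1$, either
  $\abs{w_0}\leq2\delta$, or $y(t_1)$ lies in one of the bands
  \[
    \{\abs{y\cdot w_0}\leq2\delta r\abs{w_0}\},\qquad
    \{\abs{y\cdot e_1}\leq\delta r\}
  \]
  of the sphere of radius $r$. Consider the last multiple of $r$
  before $t_1$. In the first case $\abs y\leq Cr$ at that time, and
  the condition on $w_0$ contributes a factor $C\delta^d$. In the
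  second case $y$ is within $o(r)$ of the set swept by the bands under
  the translations by $-tw_0$, $0\leq t\leq r$. This confines it to a
  set of volume at most $C\delta r^d+o(r^d)$. Summing over the pairs
  and the $O(t_0/r)$ times gives a probability at most
  $C\Theta\delta+o(1)$. We fix $\delta$ so that this is at most
  $1/(4n)$.

  \emph{Proof of (b).} If (b) fails, then at the last multiple of $r$
  before $t_1$ it fails with distances multiplied by $C$. By
  \eqref{eq:volume} and $p\geq2$, this has probability at most
  \[
    C\frac{t_0}{r}N^2r^d
    \Big(N^2(r\lambda^2)^d+N(r^{1-1/p}\lambda^2)^d\Big)
    \leq C\lambda^{2d}\big(r^{1-2\eta}+r^{1/2-\eta}\big)=o(1).
    \qedhere
  \]
\end{proof}

\subsection{Estimates on the captured pair}

From now on we work on the event of Lemma \ref{lem:encounter}. We say
that the pair is \emph{isolated} while all mutual distances other than
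$\abs y$ exceed $2r$. By (b) and (c), this holds as long as
$\abs y\leq r$ and
\begin{equation}
  \label{eq:isolated}
  t-t_1\leq Cr\lambda,\qquad
  \int_{t_1}^t\abs V\leq Cr^{1-1/p}\lambda.
\end{equation}
During that time the other speeds stay below $n+2$, and
\begin{equation}
  \label{eq:pair}
  \begin{aligned}
    V'&=\tfrac12\big(R(V+\tfrac w2)+R(V-\tfrac w2)\big)
    +\tfrac12\big(G(y)+G(-y)\big)+O(1),\\
    w'&=-\Gamma w+G(y)-G(-y)+O(\abs y),
  \end{aligned}
\end{equation}
where $\Gamma=-\int_{-1/2}^{1/2}DR(V+tw)\,dt$. We first study the
limit of these equations at the scale $r_1$.

\begin{lem}[The limiting trap]
  \label{lem:limit}
  Let $a_0$ be large, depending on $p$. Let $\omega$ be a unit vector
  with $\omega\cdot e>0$, and consider
  \begin{equation}
    \label{eq:limit}
    \begin{aligned}
      \hat y''&=-\big(|\hat V|^p\Id
      +p|\hat V|^{p-2}\hat V\otimes\hat V\big)\hat y'
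      -b(\abs{\hat y})\hat y,\\
      \hat V'&=-|\hat V|^p\hat V+a_0\chi(\abs{\hat y})e,
    \end{aligned}
  \end{equation}
  with $\hat y(0)=-\hat y'(0)=\omega$ and $\hat V(0)=0$. Then
  $0<\abs{\hat y}\leq1$ for all times and, as $t\to\infty$,
  \[
    \hat y\to0,\qquad\hat V\to a_0^{1/(p+1)}e,\qquad
    (\hat y,\hat y')/\abs{\hat y}\to(e,-\mu e).
  \]
  Here $-\mu<0$ is an eigenvalue of the limiting linear equation for
  $(\hat y,\hat y')$. It is simple, and all the others are real and
  smaller.
\end{lem}

\begin{proof}
  We have $\hat V=We$ with $W\geq0$, and
  $\hat y=\varphi_{p+1}(\omega\cdot e)e+\varphi_1\omega_\perp$, where
  $\omega_\perp$ is the part of $\omega$ orthogonal to $e$ and
  \[
    \varphi_m''+mW^p\varphi_m'+b(\abs{\hat y})\varphi_m=0,\qquad
    \varphi_m(0)=1,\quad\varphi_m'(0)=-1.
  \]
  The functions $u_m=-\varphi_m'/\varphi_m$ satisfy
  $u_m'=u_m^2-mW^pu_m+b$ and $u_m(0)=1$. They are positive while
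  finite, so $\abs{\hat y}$ decreases and $1\leq b\leq2$. Hence
  $\chi(\abs{\hat y})$ is nondecreasing in time, and so is $W$. From
  $u_m'\leq u_m^2+2$ we get $u_m\leq2$ on $[0,1/6]$.

  Suppose that $W^p<4$ on $[0,1/6]$. Then $u_m\geq c$ there, so
  $\chi(\abs{\hat y})\geq c$ on $[1/12,1/6]$, with $c$ independent of
  $a_0$. This is impossible for large $a_0$. Hence $W^p\geq4$ from
  time $1/6$ on, and then $u_m'<0$ whenever $u_m=2$.

  It follows that $c\leq u_m\leq2$ for all times. Thus $\hat y\to0$
  and $W^p\to\gamma_0:=a_0^{p/(p+1)}$. Moreover $u_m$ tends to the
  smaller root $\mu_m$ of $\mu^2-m\gamma_0\mu+2$, the other root being
  larger than $2$. Since $\mu_{p+1}<\mu_1$, the lemma holds with
  $\mu=\mu_{p+1}$.
\end{proof}

We write $Z=y/r_2-e$ for the rescaled elongation of the spring.

\begin{lem}[Capture]
  \label{lem:capture}
  After exchanging the labels $1$ and $2$ if necessary, there is a
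  time $t_2$ such that \eqref{eq:isolated} holds on $[t_1,t_2]$ and,
  at $t_2$,
  \[
    \abs Z=\tfrac12+\Lambda^{-2},\qquad\abs Z'\leq-2,\qquad
    \abs{Z'}\leq P,\qquad\abs{V-V_0e}\leq V_0/100.
  \]
\end{lem}

\begin{proof}
  Write $y=\ell\omega$ with $\ell=\abs y$. We may assume that
  $\omega\cdot e_1\geq\delta$ at $t_1$. The bounds on time and
  distance obtained in each step show, by continuity, that the pair
  stays isolated.

  \emph{Step 1: the outer layer.} At $t_1$ we have
  $\ell'\leq-\delta^2$. In the layer $r(1-\lambda^{-3})\leq\ell\leq r$
  the accelerations are at most $C\lambda^2/r$. The layer is therefore
  crossed in time at most $Cr\lambda^{-3}$, and $V$, $w$ and $\omega$
  change by $o(1)$.

  \emph{Step 2: the fall to $\ell=r_1$.} In this region
  \[
    G(y)-G(-y)=-J^2\ell^{-3}\omega,\qquad
    \abs{G(y)+G(-y)}\leq CJ^2\ell^{-3}.
  \]
  Introduce a time $\tau$, starting from $0$, by
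  $d\tau=J\ell^{-2}dt$. Write $\ell w/J=-a\omega+\xi$ with
  $\xi\perp\omega$, and $\nu=\ell V/J$. While $a,\xi,\nu$ are bounded,
  the remaining terms in \eqref{eq:pair} are $O((J/\ell)^{p+1})$. By
  \eqref{eq:eps} they contribute $O(\epsilon)$ in the new variables,
  and we obtain
  \begin{gather*}
    \frac{d\log\ell}{d\tau}=-a,\qquad\frac{d\omega}{d\tau}=\xi,\qquad
    \frac{da}{d\tau}=1-a^2-\abs\xi^2+O(\epsilon),\\
    \frac{d\abs\xi}{d\tau}=O(\epsilon),\qquad
    \frac{d\nu}{d\tau}=-a\nu+O(1).
  \end{gather*}
  Initially $a>0$ and $a,\xi,\nu=O(1/\lambda)$. So for
  $\tau\leq C\log N$ we have $\abs\xi\leq C/\lambda$,
  $0<a=\tanh\tau+o(1)$ and $\abs\nu\leq C$. The distance $r_1$ is thus
  reached at a time $\tau$ of order $\log N$, and $\omega$ has changed
  by at most $C\lambda^{-1}\log N=o(1)$. Since
  $\ell\leq Cre^{-\tau/2}$, the elapsed time $t$ and the distance
  travelled by $X$ are at most $Cr$.

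  \emph{Step 3: the descent.} Use $\vartheta$ as the unit of time, and
  put $\hat y=y/r_1$ and $\hat V=\vartheta^{1/p}V$. At the end of Step
  2,
  \[
    \hat y=\omega,\qquad\hat y'=-\omega+o(1),\qquad
    \hat V=O(\epsilon^{1/p}),\qquad\omega\cdot e\geq\delta/2.
  \]
  Note that $\vartheta^{1/p}w=\epsilon^{1/p}\hat y'$. Hence, on
  bounded sets and outside the supports of $G_2$ and $G_3$, equations
  \eqref{eq:pair} become \eqref{eq:limit} with an error
  $o(1)(\abs{\hat y}+\abs{\hat y'})$ in the first equation and $o(1)$
  in the second.

  For $\abs{\hat y}\leq1/2$, system \eqref{eq:limit} induces an
  autonomous system for $\hat V$ and the direction of
  $(\hat y,\hat y')$. By the statement on the eigenvalues, the limit
  in Lemma \ref{lem:limit} is an asymptotically stable equilibrium of
  it. The vectors $\omega$ above form a compact set. By continuous
  dependence, after a bounded rescaled time the true solution is as
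  close to this equilibrium as we wish, with $c\leq\abs{\hat y}<1/2$.
  It then stays close, because the errors above are $o(1)$
  perturbations of the induced system.

  In particular we may assume that
  $\abs{V-V_0e}\leq V_0/100$, that $y$ forms an angle at most $1/100$
  with $e$, and that
  $\abs{\hat y'+\mu\hat y}\leq\mu\abs{\hat y}/100$. So $y$ decays
  exponentially and avoids the support of $G_2$. It reaches the sphere
  $\abs Z=1/2+\Lambda^{-2}$ near the point $Z=e/2$, with
  $\abs Z'\leq-\mu/\vartheta$ and $\abs{Z'}\leq C/\vartheta$ in the
  original time. This step lasts at most $C\vartheta\log N$, during
  which $X$ travels at most $C\vartheta^{1-1/p}\log N$.
\end{proof}

We now write the equations of the pair near the rest position of the
spring, this time allowing other particles to be close. Suppose that
$\abs Z\leq2/3$ and $\abs{Z'}\leq\sqrt\Lambda$, so that
$\abs w\leq\Lambda^{-1}$. Let $H=K^\flat/N+G_1+G_2$, and
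\[
  S=2\nabla H(0)+\sum_{j\geq3}\nabla H(X-x_j),\qquad
  I=\frac1{r_2}\sum_{j\geq3}\big(G_3(x_1-x_j)-G_3(x_2-x_j)\big).
\]
Expanding $H$ to first order in $y$ gives
\begin{align}
  \label{eq:Z}
  Z''&=-\Gamma Z'-\Lambda Z\,\psi\big(\Lambda^2(\abs Z-\tfrac12)\big)
  +S(e+Z)+I+O(Pr_2),\\
  \label{eq:V}
  V'&=R(V)+\big(\Pi(\Lambda Z/\sigma)+k(t)\big)e+O(P_1).
\end{align}
Here $k(t)\geq0$ collects the terms $G_2$ and $\pi$ due to the other
particles. We set
\[
  u=V\cdot e,\qquad V_\perp=V-ue,\qquad\gamma=\abs V^p.
\]
The quantities $S,S',S'',\Gamma,\gamma,\gamma'$ are bounded by $P$,
and $\Gamma\geq(\gamma/2)\Id$ when $\abs V\geq V_0/2$. Also,
\begin{equation}
  \label{eq:S}
  Se=\sigma\sum_{j\geq3}\partial_ez\Big(\frac{X-x_j}h\Big)e+O(P_1),
  \qquad P_1=o(\sigma).
\end{equation}

While the pair is isolated we have $I=0$ and $k=0$, and the error in
\eqref{eq:V} is $(1+o(1))Ae+O(1)$. The inequalities
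\begin{equation}
  \label{eq:speed}
  u\geq V_0/2,\qquad\abs{V_\perp}\leq V_0/10,
\end{equation}
which hold at $t_2$, are then preserved. The next lemma shows that the
spring measures the tidal force $Se$.

\begin{lem}[Response of the spring]
  \label{lem:response}
  Suppose that $\abs Z\leq1/2$, $\abs{Z'}\leq\sqrt\Lambda$ and
  \eqref{eq:speed} hold on $[t_3,t]$. Then $D=Z-Se/\Lambda$ satisfies,
  at time $t$,
  \[
    \abs{D'}+\sqrt\Lambda\abs D\leq
    C\sqrt\Lambda\exp\Big(-\frac18\int_{t_3}^t\gamma\Big)
    +\frac P\Lambda+C\int_{t_3}^t\abs I.
  \]
\end{lem}

\begin{proof}
  From \eqref{eq:Z}, $D''=-\Gamma D'-\Lambda D+SD+I+O(P/\Lambda)$. Let
  \[
    E_0=\abs{D'}^2+\Lambda\abs D^2,\qquad
    E_1=E_0+\tfrac\gamma2D\cdot D'.
  \]
  Since $\gamma\leq P=o(\sqrt\Lambda)$, we have $E_1=(1+o(1))E_0$.
  Differentiating,
  \[
    E_1'\leq-\gamma\abs{D'}^2
    +\frac\gamma2\big(\abs{D'}^2-\Lambda\abs D^2\big)
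    +\frac P{\sqrt\Lambda}E_0
    +C\Big(\frac P\Lambda+\abs I\Big)\sqrt{E_0}.
  \]
  Hence
  $(\sqrt{E_1})'\leq-\frac\gamma8\sqrt{E_1}+C(P/\Lambda+\abs I)$. We
  conclude by Gronwall's Lemma, using $\gamma\geq1$ and
  $E_1(t_3)\leq C\Lambda$.
\end{proof}

\begin{lem}[Settling of the spring]
  \label{lem:settle}
  There are times $t_2<t_3<t_4$ such that \eqref{eq:isolated} holds up
  to $t_4$, the hypotheses of Lemma \ref{lem:response} hold on
  $[t_3,t_4]$, and
  \[
    \int_{t_3}^{t_4}\gamma\geq\lambda,\qquad u(t_4)\geq V_f/2.
  \]
\end{lem}

\begin{proof}
  In the layer $1/2\leq\abs Z\leq1/2+\Lambda^{-2}$ we have
  $\abs{Z''}\leq\Lambda+P$. So the layer is crossed in time at most
  $\Lambda^{-2}$, and $Z'$ changes by $O(1/\Lambda)$. At some time
  $t_3$ we thus have $\abs Z=1/2$, $\abs Z'\leq-1$ and
  $\abs{Z'}\leq P$.

  We show that $Z$ does not return to this layer. Let
  $E=\abs{Z'}^2+\Lambda\abs Z^2$ and $m=1/4-\abs Z^2$. While $m\geq0$,
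  equation \eqref{eq:Z} gives
  \[
    E'\leq-\abs{Z'}^2+P.
  \]
  In particular $\abs{Z'}^2\leq\Lambda m+P$ for one unit of time.
  Therefore, as long as $0\leq m\leq1/16$,
  \[
    m''=2\Lambda\abs Z^2-2\abs{Z'}^2+O(P\sqrt\Lambda)
    \geq2\Lambda\big(\tfrac14-2m\big)-P\sqrt\Lambda\geq\Lambda/8.
  \]
  As $m(t_3)=0$ and $m'(t_3)>0$, the function $m$ increases to $1/16$
  within time $\Lambda^{-1/2}$. In that time $Z$ moves by at least
  $1/20$, so $\int\abs{Z'}^2\geq\sqrt\Lambda/400$ by the
  Cauchy--Schwarz inequality. From then on, while the pair is
  isolated and $t\leq t_3+1$,
  \[
    E\leq\Lambda/4-\sqrt\Lambda/400+P<\Lambda/4.
  \]
  This keeps $\abs Z<1/2$ and $\abs{Z'}<\sqrt\Lambda$.

  Now wait until $\int_{t_3}^t\gamma=\lambda$. By \eqref{eq:speed}
  this takes a time at most $C\lambda V_0^{-p}\leq Cr\lambda$. The
  distance travelled is at most
  $(V_0/2)^{1-p}\int\gamma\leq Cr^{1-1/p}\lambda$, so
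  \eqref{eq:isolated} holds. Since $e^{-\lambda/8}$ is smaller than
  any power of $1/N$, Lemma \ref{lem:response} and \eqref{eq:S} give
  $\Lambda Z/\sigma=o(1)$ from this time on. Hence $\Pi=V_f^{p+1}$. By
  \eqref{eq:V}, $u'\geq V_f^{p+1}/3$ whenever $u\leq V_f/2$. So $u$
  reaches $V_f/2$ within a further time $2V_f^{-p}$ and a further
  distance $V_f^{1-p}\leq h$.
\end{proof}

\subsection{The sweep}
\label{sec:sweep}

\begin{lem}[Lines in the direction $e$]
  \label{lem:line}
  Every line in $\T^d$ with direction $e$ is closed, of length
  $L\leq2Q^{d-1}$. It passes within $c_0h/4$ of every point. In one
  period it meets any ball of radius $2h$ in at most $C$ segments.
\end{lem}

\begin{proof}
  The line closes when its first coordinate has increased by
  $Q^{d-1}$. It meets each hyperplane orthogonal to $e_1$ in a
  translate of the set of points
  \[
    (m/Q,\ m/Q^2,\ \dots,\ m/Q^{d-1})\bmod1,\qquad0\leq m<Q^{d-1}.
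  \]
  If $m_1,m_2,\dots$ are the digits of $m$ in base $Q$, starting from
  the units, the $j$-th coordinate lies in $[m_j/Q,(m_j+1)/Q)$. So
  each cube of a grid of side $1/Q$ contains exactly one of these
  points. Apply this to the hyperplane through the given point, or
  through the center of the ball, and recall that
  $\sqrt d/Q=c_0h/4$.
\end{proof}

We can now finish the construction at one scale.

\begin{proof}[Proof of Proposition \ref{prp:step}]
  In view of Lemmas \ref{lem:size} and \ref{lem:encounter}, it remains
  to follow the solution after $t_4$. We call the particles $j\geq3$
  the targets. Let $t_5$ be the first time at which either
  $\int_{t_4}^tu=2L$ or one of the following strict inequalities
  fails:
  \begin{equation}
    \label{eq:bootstrap}
    \begin{gathered}
      t-t_4<N^2h/V_s,\qquad\abs{v_j}<N^2\ \ (j\geq3),\\
      u>V_s/2,\qquad\abs{V_\perp}<V_0,\qquad
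      \abs Z<1/2,\qquad\abs{Z'}<\sqrt\Lambda.
    \end{gathered}
  \end{equation}
  We will show that none of them fails at $t_5$. On $[t_4,t_5]$ we
  have $\gamma\geq(V_s/2)^p\gg P_1$, so \eqref{eq:V} preserves
  $\abs{V_\perp}\leq V_0/10$. Thus \eqref{eq:speed} holds.

  \emph{Step 1: the targets hardly move.} By \eqref{eq:Q} and
  \eqref{eq:bootstrap}, on $[t_4,t_5]$ each target moves by $o(h)$.
  Likewise $X$ stays within $o(h)$ of the point
  \[
    \bar X=X(t_4)+e\int_{t_4}^tu.
  \]
  In particular the targets stay at mutual distances larger than $r$.
  Target $j$ interacts with the pair through $G_2$ or $G_3$ only when
  $\bar X$ is in the ball $B_j=B(x_j(t_4),2h)$. These balls are
  disjoint. By Lemma \ref{lem:line} each is crossed at most $C$ times,
  and each crossing lasts at most $Ch/V_s$.

  \emph{Step 2: the spring keeps working.} During a crossing, $x_1$
  and $x_2$ move relative to $x_j$ with speed at least $V_s/4$ along
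  $e$. The terms $g$ in $G_3$ are bounded by $\Lambda r_2$ and act for
  a time at most $Cr_2/V_s$. The terms $\pi$ are bounded by
  $V_f^{p+1}$ and act for a time at most $C\sigma r_2/(\Lambda V_s)$.
  Hence
  \[
    \int_{t_4}^{t_5}\abs I\leq\frac{CN}{V_s}
    \Big(\Lambda r_2+\frac{V_f^{p+1}\sigma}\Lambda\Big)
    \leq\frac P\Lambda.
  \]
  Lemma \ref{lem:response} then gives
  $\abs{D'}+\sqrt\Lambda\abs D\leq P/\Lambda$. This improves the last
  two bounds in \eqref{eq:bootstrap}. With \eqref{eq:S} it also gives
  \begin{equation}
    \label{eq:reading}
    \frac{\Lambda Z}\sigma=
    \sum_{j\geq3}\partial_ez\Big(\frac{X-x_j}h\Big)e+o(1),
  \end{equation}
  where at most one term of the sum is nonzero. So
  $\Pi\geq V_s^{p+1}$ at all times, and by \eqref{eq:V} we have $u'>0$
  whenever $u=V_s/2$. The bound on $u$ therefore persists.

  \emph{Step 3: the sweep is short.} When $\bar X$ is outside the
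  balls $B_j$, \eqref{eq:reading} gives $\Pi=V_f^{p+1}$. As in Lemma
  \ref{lem:settle}, $u\geq V_f/2$ is then recovered within time
  $2V_f^{-p}\leq h/V_s$ of each exit. Consequently
  \[
    t_5-t_4\leq\frac{CNh}{V_s}+\frac{4L}{V_f}\leq\frac{CNh}{V_s},
  \]
  which improves the first bound in \eqref{eq:bootstrap}.

  Consider now the velocity of a target. The terms $R$, $K^\flat$ and
  $G_1$ are $O(P_1)$, and $P_1(t_5-t_4)=o(1)$. The impulse due to
  $G_3$ is at most $Pr_2$. Therefore
  \begin{equation}
    \label{eq:kick}
    v_j(t)=v_j(t_4)+M_j(t)\,e+o(1),\qquad
    M_j(t)=F\int_{t_4}^t\sum_{i=1}^2z\Big(\frac{x_j-x_i}h\Big).
  \end{equation}
  By Step 1, $0\leq M_j\leq CFh/V_s=CN$. This improves the remaining
  bound in \eqref{eq:bootstrap}, so at $t_5$ the pair has completed
  two periods of the line.

  \emph{Step 4: every target is accelerated.} Fix $j\geq3$. By Lemma
  \ref{lem:line}, the point $\bar X$ runs through a segment of length
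  $c_0h/2$ on which $X-x_j$, $x_1-x_j$ and $x_2-x_j$ all belong to
  $hB(y_0,c_0)$. There $z\geq1$ and $\partial_ez\geq1$, so
  \eqref{eq:reading} gives $\Pi=V_s^{p+1}$. No target acts on the pair
  through $G_3$ on this segment, so $k(t)\leq CF=o(V_s^{p+1})$. By
  \eqref{eq:V},
  \[
    u'\leq-\tfrac12u^{p+1}\quad\text{whenever }u\geq2V_s.
  \]
  In that regime $u^{1-p}$ grows at rate at least $(p-1)/2$ per unit
  of distance. Hence $u\leq2V_s$ after a distance
  $CV_s^{1-p}=o(h)$, whatever the speed on entry. The pair thus spends
  a time at least $c_0h/(8V_s)$ on the segment. Since $z$ is even, we
  conclude that
  \[
    M_j(t_5)\geq cFh/V_s=cN.
  \]

  By \eqref{eq:kick}, every target has at time $t_5$ a speed at least
  $cN$ and a direction $e+o(1)$. The same holds for particles $1$ and
  $2$, whose velocities are $ue+O(V_0)$ with $u\geq V_s/2$. Finally,
  $e=e_1+o(1)$ and $t_5=o(1)$, which proves the proposition.
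\end{proof}

\subsection{Superposition of scales}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We construct forces $K_n$, increasing integers $N_n$ and radii
  $\varrho_n$ by induction, starting from $\varrho_0=1/4$. Obtain
  $K_n$ and $N_n$ from Proposition \ref{prp:step} with
  \[
    \varrho=\varrho_{n-1},\qquad
    K^\flat=-\nabla U+K_1+\dots+K_{n-1}.
  \]
  For any $N$, the system with the smooth force $K^\flat+K_n$ has a
  global $C^1$ forward flow. The set where two positions coincide has
  codimension $d\geq2$, so the initial data that ever reach it form a
  null set. We can therefore choose $0<\varrho_n<\varrho_{n-1}/2$ with
  the following property: for all $N\leq N_n$ and $f_0\in\cF_n$, two
  particles of this system come within distance $\varrho_n$ during
  $[0,n]$ with probability at most $2^{-n}$.

  Let $K=\sum_nK_n$. The sum is locally finite away from the origin
  and takes values in $\cC$. In the bound for $\nabla^kK$, the terms
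  with $n\geq k$ are controlled by \eqref{eq:size}, and the others are
  finitely many smooth functions. So $K$ satisfies Hypothesis
  \ref{hyp:K}.

  The terms $K_m$ with $m>n$ vanish for $\abs x>\varrho_n$. Hence, for
  $f_0\in\cF_n$ and $N\leq N_n$, with probability at least $1-2^{-n}$
  the solution for $K^\flat+K_n$ is also a collision-free solution of
  \eqref{eq:particles} on $[0,n]$. Letting $n\to\infty$ with $N$ fixed
  proves point 1, uniqueness being clear away from collisions.

  For $N=N_n$ the conclusion of Proposition \ref{prp:step} then holds
  for \eqref{eq:particles} with probability at least $1-1/n-2^{-n}$.
  Lemma \ref{lem:cone}, with $L=n$, gives \eqref{eq:main} for
  $\beta=1$ with $\tau_n=1/n$. Returning to the original unit of time
  gives the general case.
\end{proof}

\section{Consequences for the mean-field limit}
\label{sec:consequences}

Let $f^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ be the empirical
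measure, and let $W_1$ be the Monge--Kantorovich--Rubinstein distance.
By the law of large numbers, $W_1(f^N_0,f_0)\to0$ in probability. For
locally Lipschitz forces the stability estimate of \cite{CCR} carries
this convergence to later times. Here it is lost at once.

\begin{cor}[Failure of the mean-field limit and of propagation of chaos]
  \label{cor:failure}
  Take $s_*<s<d$ and the force $K$ of Theorem \ref{thm:main}. For any
  $f_0\in\cF$, let $f$ be the solution of \eqref{eq:kinetic} given by
  Lemma \ref{lem:kinetic}. There is $T'>0$ such that, for every
  $t\in(0,T']$ and along $N=N_n$,
  \[
    \mathbb P\Big(W_1(f^N_t,f_t)\geq\tfrac12(3p\beta t)^{-1/p}\Big)
    \longrightarrow1.
  \]
  Moreover, no subsequence of the laws of $(x_1(t),v_1(t))$, $N=N_n$,
  converges weakly to $f_t$.
\end{cor}

\begin{proof}
  The solution $f_t$ is supported in $\{\abs v\leq M\}$ for some $M$
  and all $t\in[0,T]$. Choose $T'\leq\min\{T,T_*\}$ with
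  $(3p\beta T')^{-1/p}\geq2M$. The first claim follows from
  \eqref{eq:main} by testing against the $1$-Lipschitz function
  $\abs v$. For the second, note that $\abs{v_1(t)}\geq2M$ with
  probability tending to one.
\end{proof}

\begin{rem}[Forces weaker than Coulomb's]
  If $d\geq5$, or if $d=4$ and $p>2$, we may take $s<d-1$. Then
  $K\in W^{1,1}(\T^d)$, and $K*\rho$ is Lipschitz for every bounded
  density $\rho$. This regularity of the limit field does not prevent
  the failure.
\end{rem}

\begin{rem}[Regularized forces]
  The failure does not come from any ambiguity in the dynamics at
  collisions. For $N=N_n$, the bound \eqref{eq:main} also holds for
  the smooth force $K_1+\dots+K_n$. This force agrees with $K$ for
  $\abs x>\varrho_n$ and satisfies Hypothesis \ref{hyp:K} uniformly in
  $n$.
\end{rem}

\end{document}
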